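\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{conj}[subsubsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\BA}{\mathbb A}
\newcommand{\BG}{\mathbb G}
\newcommand{\BP}{\mathbb P}
\newcommand{\BX}{\mathbb X}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
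\newcommand{\wt}{\widetilde}
\newcommand{\Qd}{Q_{\mathrm{der}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{On a conjecture of Ballard, Diemer and Favero}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ballard, Diemer and Favero attached a Fourier--Mukai kernel to an arbitrary flop and proposed that it
always defines a derived equivalence. We disprove this by showing that the kernel can have infinitely
many non-zero homology sheaves. For flops of smooth threefolds we determine exactly when it defines an
equivalence.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The setting for the conjecture}

\sssec{}

Fix an algebraically closed field $k$ of characteristic $0$, and consider a diagram of varieties
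\begin{equation} \label{e:flip}
X^+\overset{\pi^+}\longrightarrow Y\overset{\pi^-}\longleftarrow X^-.
\end{equation}
We assume that $Y$ is normal, that $X^\pm$ are smooth, and that $\pi^\pm$ are projective birational
morphisms contracting no divisors. Let $D$ be a Weil divisor on $Y$, with strict transforms $D^\pm$ on $X^\pm$.

\medskip

We call \eqref{e:flip} a \emph{$D$-flip} if $D^+$ is $\pi^+$-ample and $-D^-$ is $\pi^-$-ample. We call it a
\emph{$D$-flop} if, in addition, $K_Y$ is Cartier.\footnote{By the base point free theorem
\cite[Thm.~3.24]{KM}, it is the same to require that $K_{X^\pm}$ be numerically trivial on the fibers.}
Bondal and Orlov \cite{BO} conjectured that the two sides of a flop have equivalent derived categories;
see also \cite{Ka}. Their conjecture does not specify a functor.

\sssec{} \label{sss:section ring}

The constructions that follow are local on $Y$, so let us take $Y$ to be affine. Put
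$$A:=\bigoplus_{w\in\BZ}A_w,\qquad A_w:=H^0(Y,\CO_Y(wD)),\qquad Z:=\Spec(A).$$
The grading defines an action of $\BG_m$ on $Z$. Let $U^+$ (resp., $U^-$) be the open subset of $Z$ where some
function of positive (resp., negative) weight is non-zero. Then $U^\pm$ is a $\BG_m$-torsor over $X^\pm$.
This description of a flip as a change of GIT quotient is due to Reid, see \cite{Th}.
Note that $Z$ itself is usually singular.

\sssec{}

The graphs of the maps $u:Z\to Z$, $u\in\BG_m$, extend to a canonical family
$$\wt Z\to\BA^1\times Z\times Z,$$
called the \emph{interpolation}; see \cite{Dr} and \cite[Sect.~2]{DG}. Ballard, Diemer and Favero \cite{BDF}
derived this construction, and obtained a derived ring $\Qd(A)$ over $A\otimes A$. Its restriction to
$U^+\times U^-$ descends to a complex $\CK$ on $X^+\times X^-$. Let
$$\Phi:D_{\mathrm{qc}}(X^+)\to D_{\mathrm{qc}}(X^-)$$
be the functor with kernel $\CK$. The following statement was posed as a question in \cite{BDF}, and is
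recorded as a conjecture in \cite[Sect.~1]{CF}.

\begin{conj} \label{c:BDF}
For every $D$-flop, the functor $\Phi$ is an equivalence.
\end{conj}

\ssec{What was known}

Conjecture~\ref{c:BDF} would prove the conjecture of Bondal and Orlov by means of one uniform formula.

\sssec{}

When $Z$ is smooth, it is proved in \cite{BDF}; in this case $\Phi$ is the window equivalence of \cite{BFK} and
\cite{HL}. Chidambaram and Favero \cite{CF} treated the case when $A$ can be resolved over a smooth algebra by
adjoining variables of weight $0$. This covers the Mukai flop. In \cite{BCFMV} an analogous kernel is shown to
work for Grassmann flops, once $Z$ is replaced by a linear representation of $\mathrm{GL}_r$.

\sssec{}

For arbitrary $A$, Yeung \cite{Ye} constructed windows in the category of bounded above complexes, and gave
sufficient conditions for them to preserve boundedness. To our knowledge, no flop was known for which
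$\Phi$ fails to be an equivalence.

\ssec{The results}

\sssec{}

We show that Conjecture~\ref{c:BDF} is false. Say that $\CK$ is \emph{unbounded} at a point if infinitely many of
its homology sheaves have a non-zero stalk there. When this happens, $\Phi$ sends a skyscraper sheaf to an
unbounded complex. It is then not an equivalence of the categories $D_{\mathrm{qc}}$, and it does not even
define a functor between the bounded derived categories (Lemma~\ref{l:skyscraper}).

\medskip

In dimension three the answer is complete.

\begin{thm} \label{t:threefolds}
Let \eqref{e:flip} be a $D$-flop of threefolds. Let $o$ be a singular point of $Y$, and let $F^\pm\subset X^\pm$
be the scheme-theoretic fibers over $o$.

\smallskip

\noindent{\em(i)} If $F^+\simeq\BP^1$ and $D^+$ has degree $1$ on it, then $\Phi$ is an equivalence of bounded
derived categories over a neighborhood of $o$.

\smallskip

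\noindent{\em(ii)} In all other cases, $\CK$ is unbounded at every point of $F^+\times F^-$.
\end{thm}

The new assertion is (ii); we deduce (i) from \cite{CF}.

\begin{example}
The hypersurface $v_1^2+v_2^3+v_3v_4^2+v_3^3v_2=0$ is the base of Laufer's flop \cite{La}. Its exceptional curve is
irreducible and has length $2$, i.e., $F^+$ has multiplicity $2$ at its generic point. Hence $\CK$ is unbounded
for \emph{every} choice of $D$. Compactifying $Y$ so that $o$ remains its only singular point, we get a
counterexample with $X^\pm$ projective.
\end{example}

In higher dimensions we obtain two necessary conditions for boundedness (Propositions~\ref{p:count}
and~\ref{p:products}). They have the following consequences.

\begin{thm} \label{t:higher} \hfill

\smallskip

\noindent{\em(i)} For any $D$-flip with $Y$ singular, there exists $m>0$ such that the kernel attached to $mD$
is unbounded at some point.

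\smallskip

\noindent{\em(ii)} For the Grassmann flops and the stratified Mukai flops of rank $r\geq 2$, and for Abuaf's
five-dimensional flop, the kernel is unbounded at some point for every choice of $D$.
\end{thm}

\ssec{Where the homology comes from}

\sssec{The special fiber}

The fiber of $\wt Z$ over $0\in\BA^1$ is $Z^+\times_{Z^0}Z^-$, where $Z^+$, $Z^-$ and $Z^0$ are the attractor, the
repeller and the fixed locus; see \cite[Sect.~2.2]{DG}. A point of it is a broken orbit: a pair of points $x,y$ that
flow, in opposite directions, to the same fixed point $z$. After deriving, the fiber product remembers
\emph{how} the two limits are identified. So the loop space of the derived fixed locus at $z$ maps to it.

\sssec{A superfluous equation}

An equation of $Z$ that has weight $0$ and cannot be omitted at $z$ gives a coordinate of degree $1$ on the derived fixed
locus. It therefore gives a coordinate $t$ of degree $2$ on the loop space. Suppose that this equation becomes
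superfluous both at $x$ and at $y$. The two reasons for this differ by a cycle of degree $2$ that restricts to $t$.
Since $t$ is not nilpotent, no power of this cycle is a boundary.

\medskip

This mechanism is modeled on a theorem of F\'elix and Halperin \cite{FH} in rational homotopy theory: a space of
finite Lusternik--Schnirelmann category has no rational Gottlieb classes of even degree. We do not use their theorem.
Our proof is a direct calculation, and loop spaces do not appear in it.

\ssec{The limits of the result}

Nothing here contradicts the conjecture of Bondal and Orlov. The flops in Theorems~\ref{t:threefolds}
and~\ref{t:higher}(ii) induce derived equivalences given by other kernels, see \cite{Br}, \cite{DS}, \cite{CKL}, \cite{Se}.

\medskip

When the fibers have dimension $>1$, we prove only necessary conditions. We do not know whether boundedness of $\CK$
forces $Z$ to be a local complete intersection for every flop.

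\ssec{Conventions and notation}

\sssec{}

The word ``graded'' refers to the $\BZ$-grading that comes from $\BG_m$. We call it the \emph{weight} and write it as a subscript.
DG algebras are commutative and live in non-negative homological \emph{degrees}. We write the degree as a superscript in
parentheses. The differential $\partial$ lowers the degree by $1$ and preserves the weight.

\sssec{}

All points are $k$-points. For a point $a$, we denote its maximal ideal by $\fm_a$ and evaluation at $a$ by $\ev_a$.
To \emph{shrink} $Y$ means to replace it by a principal open neighborhood of the point $o$.

\ssec{Organization of the paper}

Sect.~\ref{s:kernel} recalls the construction of $\CK$. Sect.~\ref{s:key} contains the main step, a criterion for
unboundedness that applies to any finitely generated graded algebra. We apply it to flips of arbitrary dimension in
Sect.~\ref{s:flips}, where Theorem~\ref{t:higher} is proved. Sect.~\ref{s:curves} deals with one-dimensional fibers and
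proves Theorem~\ref{t:threefolds}.

\section{The derived interpolation} \label{s:kernel}

This section reviews the construction of \cite{BDF}, in the DG form given to it in \cite{CF}. What we will need later is
Corollary~\ref{c:special fiber}, which describes maps out of the special fiber, and Lemma~\ref{l:skyscraper}.

\ssec{Broken orbits}

\sssec{}

Let $A$ be a finitely generated graded $k$-algebra, and let $Z=\Spec(A)$. The \emph{attractor} $Z^+$ is the zero locus of
all functions of negative weight. The \emph{repeller} $Z^-$ is the zero locus of all functions of positive weight.
Their intersection $Z^0$ is the fixed locus. Thus $U^\pm=Z-Z^\mp$.

\begin{defn}
A \emph{broken orbit} is a triple of points $(x,z,y)\in Z^+\times Z^0\times Z^-$ such that every function of
weight $0$ takes the same value at $x$, $z$ and $y$.
\end{defn}

\ssec{The case of a semi-free algebra}

\sssec{}

Let $R$ be a graded DG algebra, and let $u$ be a variable of degree $0$. Define homomorphisms
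$p,s:R\to R[u,u^{-1}]$ by
$$p(r)=r,\qquad s(r)=u^w r\qquad\text{for } r\in R_w.$$
Let $Q(R)\subset R[u,u^{-1}]$ be the DG subalgebra generated by $p(R)$, $s(R)$ and $u$. It carries a $\BZ^2$-grading, in
which $p(r)$, $s(r)$ and $u$ have weights $(w,0)$, $(0,w)$ and $(-1,1)$.

\medskip

For $r\in R_w$ set $\wt r:=p(r)$ if $w\geq0$, and $\wt r:=s(r)$ if $w\leq0$. Then
\begin{equation} \label{e:p and s}
s(r)=u^w\,\wt r\ \text{ for } w\geq 0,\qquad p(r)=u^{-w}\,\wt r\ \text{ for } w\leq0.
\end{equation}

\sssec{} \label{sss:free}

Call $R$ \emph{semi-free} if, as an algebra, it equals $\Sym(V)$ for a subspace $V$ graded by degree and by weight.
In this case \eqref{e:p and s} shows that
$$Q(R)=k[u]\otimes\Sym(\wt V),$$
where $\wt V$ is spanned by the elements $\wt v$ for homogeneous $v\in V$.

\sssec{}

The algebra $Q(R)$ has a universal property in terms of the family of hyperbolas of \cite[Sects.~2.1--2.2]{DG}.
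For a DG algebra $C$ over $k[u]$, set
$$C_\BX:=C[\tau_1,\tau_2]/(\tau_1\tau_2-u).$$
We give $C$, $\tau_1$, $\tau_2$ the weights $0$, $1$, $-1$. The component of weight $w$ of $C_\BX$ is a free
$C$-module on one generator $e_w$, equal to $\tau_1^w$ if $w\geq0$ and to $\tau_2^{-w}$ if $w\leq0$.

\begin{lem} \label{l:universal}
Let $R$ be semi-free. To a homomorphism $\phi:Q(R)\to C$ of DG algebras over $k[u]$ attach the map
$$R\to C_\BX,\qquad r\mapsto\phi(\wt r)\,e_w\quad(r\in R_w).$$
This is a bijection onto the set of homomorphisms of graded DG algebras $R\to C_\BX$.
\end{lem}

\begin{proof}
The map $r\mapsto\wt r\,e_w$ is a homomorphism $R\to Q(R)_\BX$. Indeed, $u$ is not a zero divisor in the target, and
after inverting $u$ the map becomes $r\mapsto r\tau_1^w$.

If we ignore the differentials, both sets of homomorphisms identify with the set of degree-preserving linear maps
$V\to C$. The conditions imposed by the differentials agree because $\partial\wt r=\wt{\partial r}$.
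\end{proof}

For $u=0$ we obtain the DG version of the isomorphism $\wt Z_0\simeq Z^+\times_{Z^0}Z^-$.

\begin{cor} \label{c:special fiber}
Let $R$ be semi-free, let $C$ be a DG algebra, and let $\psi^+,\psi^-:R\to C$ be homomorphisms of DG algebras. Suppose
that $\psi^+$ vanishes in negative weights, that $\psi^-$ vanishes in positive weights, and that $\psi^+=\psi^-$
in weight $0$. Then there is a unique homomorphism of DG algebras $\phi:Q(R)\to C$ with
$$\phi(u)=0,\qquad\phi\circ p=\psi^+,\qquad\phi\circ s=\psi^-.$$
\end{cor}

\begin{proof}
Let $u$ act on $C$ by zero, so that $C_\BX=C[\tau_1]\times_CC[\tau_2]$. The formulas $r\mapsto\psi^+(r)\tau_1^w$ and
$r\mapsto\psi^-(r)\tau_2^{-w}$ define homomorphisms to the two factors, and they agree in $C$.
Lemma~\ref{l:universal} now gives $\phi$, and \eqref{e:p and s} gives the stated identities. Uniqueness holds because
$p(R)$, $s(R)$ and $u$ generate $Q(R)$.
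\end{proof}

\ssec{Deriving the construction}

\sssec{} \label{sss:resolution}

Write $A=P/I$, where $P$ is a polynomial ring in finitely many homogeneous variables. By successively killing cycles,
extend $P$ to a semi-free resolution $R=\Sym(V)$ of $A$, with $P=\Sym(V^{(0)})$ and all $V^{(i)}$ finite-dimensional.
The boundaries of a basis of $V^{(1)}$ can be taken to be any finite set of homogeneous generators of $I$. Set
$$\Qd(A):=Q(R).$$

The functor $C\mapsto C_\BX$ preserves fibrations and quasi-isomorphisms. So its left adjoint, which agrees with $Q$ on
semi-free algebras by Lemma~\ref{l:universal}, is a left Quillen functor. It follows that $\Qd(A)$, together with $p$ and $s$,
does not depend on $R$ up to quasi-isomorphism, and that $\Qd$ preserves homotopy colimits. The homology groups of $\Qd(A)$
are modules over $A\otimes A$.

\medskip

One can invert an element of $A_0$ by adjoining to $R$ two variables of weight $0$. Hence $\Qd$ commutes with such
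localizations.

\sssec{Comparison with the simplicial definition}

In \cite{BDF} the functor $Q$ is applied termwise to a simplicial resolution $P_\bullet\to A$ by graded polynomial algebras.
The result is the same. Indeed, in characteristic $0$ the homotopy colimit of a simplicial DG algebra is computed on the
underlying complexes. So $A$ is the homotopy colimit of $P_\bullet$, and $\Qd(A)$ is the homotopy colimit of
$\Qd(P_\bullet)=Q(P_\bullet)$.

\medskip

The same argument applies if the $P_n$ are polynomial algebras over $A_0$ rather than over $k$, because
$\Qd(A_0)=A_0[u]$ and $\Qd$ preserves coproducts.

\ssec{The kernel attached to a flip}

\sssec{}

Now let $A$ be the algebra attached to a $D$-flip in Sect.~\ref{sss:section ring}. Since $\pi^\pm$ contract no divisors,
we have $A_w=H^0(X^\pm,\CO(wD^\pm))$. By ampleness, $A$ is finitely generated and $U^\pm$ is the $\BG_m$-torsor over $X^\pm$
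associated with $\CO(D^\pm)$. In particular, $U^\pm$ is smooth. We denote the image in $X^\pm$ of a point $x\in U^\pm$ by $\bar x$.

\medskip

The $\BZ^2$-graded $R\otimes R$-module $Q(R)$ defines a $\BG_m^2$-equivariant complex on $Z\times Z$, with $p$
corresponding to the first factor. By definition, $\CK$ is obtained by restricting it to $U^+\times U^-$ and descending
to $X^+\times X^-$.\footnote{With this order of the factors, the kernel attached to the standard presentation of the Atiyah
flop is the structure sheaf of $X^+\times_YX^-$, as in \cite[Sect.~2.2]{BDF}.}

\begin{lem} \label{l:skyscraper}
The homology sheaves of $\CK$ are coherent. If $\CK$ is unbounded at $(\bar x,\bar y)$, then the complex
$\Phi(\CO_{\bar x})$ is unbounded, and $\Phi$ is not an equivalence.
\end{lem}

\begin{proof}
Each $H_i(Q(R))$ is finitely generated over $Q(P)$, and hence over $(A\otimes A)[u]$. The set $U^+\times U^-$ is covered by
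the open sets on which $p(a)$ is invertible for some $a\in A_w$ with $w>0$. On such a set $u^w=s(a)/p(a)$, so $u$ is integral.
This proves coherence.

If the stalk of $\CK$ at $(\bar x,\bar y)$ is unbounded, its minimal free resolution is infinite. So the derived fiber of $\CK$
at this point is unbounded. This is also the derived fiber of $\Phi(\CO_{\bar x})$ at $\bar y$. Since $X^-$ is smooth,
$\Phi(\CO_{\bar x})$ is unbounded. An equivalence would send the compact object $\CO_{\bar x}$ to a compact object, that is, to a
perfect complex.
\end{proof}

\section{The key construction: a cycle that is not nilpotent} \label{s:key}

Throughout this section $A=P/I$ is an arbitrary finitely generated graded algebra, presented as in
Sect.~\ref{sss:resolution}. For a point $a\in Z$, we regard $\fm_a$ as an ideal of $P$.

\ssec{Statement of the criterion}

\sssec{}

An element of $I$ belongs to a minimal system of equations of $Z$ near $a$ exactly when it does not lie in $\fm_aI$.
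The criterion concerns an equation that has this property at the middle of a broken orbit and loses it at both ends.

\begin{thm} \label{t:criterion}
Let $(x,z,y)$ be a broken orbit in $Z$. Suppose that there exists $f\in I$ of weight $0$ such that
$$f\notin\fm_zI,\qquad f\in\fm_xI,\qquad f\in\fm_yI.$$
Then the stalk of $H_i(\Qd(A))$ at $(x,y)\in Z\times Z$ is non-zero for infinitely many $i$.
\end{thm}

If $Z$ is smooth at $a$, the map $I/\fm_aI\to\fm_a/\fm_a^2$ is injective. This gives the form in which we will use the theorem.

\begin{cor} \label{c:criterion}
Let $(x,z,y)$ be a broken orbit such that $Z$ is smooth at $x$ and $y$. Suppose that some $f\in I_0$ does not lie in
$\fm_zI$, and that all its partial derivatives vanish at $x$ and at $y$. Then the conclusion of
Theorem~\ref{t:criterion} holds.
\end{cor}

The rest of this section is the proof of Theorem~\ref{t:criterion}.

\ssec{The first two steps of the resolution}

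\sssec{}

Choose the resolution $R=\Sym(V)$ so that $f=\partial\xi$ for some $\xi\in V^{(1)}$ of weight $0$. We have
$$R^{(1)}=P\otimes V^{(1)},\qquad R^{(2)}=P\otimes\bigl(V^{(2)}\oplus\Lambda^2V^{(1)}\bigr),$$
and the sequence $R^{(2)}\to R^{(1)}\to I\to0$ is exact.

\medskip

For $a\in Z$, extend $\ev_a$ by zero to a homomorphism of DG algebras $R\to k$, and put
$$\partial_a:=(\ev_a\otimes\operatorname{id})\circ\partial:R^{(2)}\to V^{(1)}.$$
Tensoring the exact sequence with the residue field of $a$, we obtain
\begin{equation} \label{e:coker}
V^{(1)}/\im(\partial_a)\simeq I/\fm_aI.
\end{equation}

\sssec{} \label{sss:choices}

By \eqref{e:coker}, the assumptions at $x$ and $y$ provide elements $\eta^+,\eta^-\in R^{(2)}$ with
$$\partial_x(\eta^+)=\xi=\partial_y(\eta^-).$$
They need not be homogeneous with respect to the weight.

\medskip

The assumption at $z$ says that $\xi\notin\im(\partial_z)$. Since $z$ is a fixed point, $\im(\partial_z)$ is a graded subspace.
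So there is a linear functional $\ell:V^{(1)}\to k$ that vanishes in all non-zero weights and satisfies
$$\ell(\xi)=1,\qquad\ell\circ\partial_z=0.$$

\ssec{Construction of the cycle}

\sssec{}

Corollary~\ref{c:special fiber}, applied to $\ev_x$ and $\ev_y$, gives a homomorphism $Q(R)\to k$. Its restriction to
$Q(P)=Q(R)^{(0)}$ is a point $\gamma$ of the affine space $\Spec(Q(P))$, which lies over $(x,y)$. Let $k_\gamma$ be its residue
field, and define the DG algebra
$$B:=Q(R)\underset{Q(P)}\otimes k_\gamma.$$
We keep the notation $p,s$ for the resulting homomorphisms $R\to B$. On $P$ they are equal to $\ev_x$ and $\ev_y$,
respectively.

\sssec{}

It follows that in $B$ we have
$$\partial\,p(\eta^+)=p(\partial_x\eta^+)=p(\xi),\qquad\partial\,s(\eta^-)=s(\partial_y\eta^-)=s(\xi).$$
But $p(\xi)=s(\xi)$, because $\xi$ has weight $0$. Therefore
\begin{equation} \label{e:cycle}
c:=p(\eta^+)-s(\eta^-)\in B^{(2)}
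\end{equation}
is a cycle.

\ssec{Detecting the powers of the cycle}

Let $k[t]$ be the polynomial algebra on a generator of degree $2$, with zero differential.

\begin{prop} \label{p:detect}
There is a homomorphism of DG algebras $\phi:B\to k[t]$ with $\phi(c)=t$.
\end{prop}

\begin{proof}
Let $\iota$ be the derivation of $R$ of degree $-1$ that equals $\ell$ on $V^{(1)}$ and vanishes on all the other $V^{(i)}$. Set
$$\theta:=\partial\circ\iota+\iota\circ\partial.$$
This is a derivation of degree $-2$. It preserves the weight and commutes with $\partial$.

\medskip

Let $a\in Z$. The functional $\ev_a\circ\theta$ vanishes outside $R^{(2)}$. Since $\ev_a\circ\partial=0$ and $\iota$ is
$P$-linear, we have
\begin{equation} \label{e:theta}
\ev_a\circ\theta=\ell\circ\partial_a\quad\text{on }R^{(2)}.
\end{equation}
In particular, $\ev_z\circ\theta=0$ on all of $R$.

\medskip

Define
$$\psi:R\to k[t],\qquad\psi(r):=\sum_{n\geq0}\frac{t^n}{n!}\,\ev_x(\theta^nr).$$
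The sum is finite for reasons of degree, and $\psi$ preserves the degree. It is multiplicative because $\theta$ is an even
derivation. It vanishes on boundaries because $\theta$ commutes with $\partial$. So $\psi$ is a homomorphism of DG algebras.

\medskip

If $r$ has negative weight, then so do all the elements $\theta^nr$. Since $x\in Z^+$, we get $\psi(r)=0$. If $r$ has weight $0$,
then $\ev_x(\theta^nr)=\ev_z(\theta^nr)$, which vanishes for $n>0$. So in this case $\psi(r)=\ev_z(r)=\ev_y(r)$.

\medskip

Thus Corollary~\ref{c:special fiber} applies to the pair $(\psi,\ev_y)$. It gives $\phi:Q(R)\to k[t]$ with
$$\phi(u)=0,\qquad\phi\circ p=\psi,\qquad\phi\circ s=\ev_y.$$
Since $\psi=\ev_x$ on $P$, the restriction of $\phi$ to $Q(P)$ is evaluation at $\gamma$. Hence $\phi$ factors through $B$.
Finally, by \eqref{e:theta} and Sect.~\ref{sss:choices},
\[
\phi(c)=\psi(\eta^+)-\ev_y(\eta^-)=t\cdot\ell(\partial_x\eta^+)=t\cdot\ell(\xi)=t.\qedhere
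\]
\end{proof}

\sssec{End of the proof of Theorem~\ref{t:criterion}}

The cycle $c^n$ is not a boundary, since $\phi(c^n)=t^n\neq0$. So $H_{2n}(B)\neq0$ for all $n$.

\medskip

By Sect.~\ref{sss:free}, $Q(R)$ is a complex of free modules over the polynomial ring $Q(P)$, in non-negative degrees. Hence $B$ is its
derived fiber at $\gamma$. A bounded complex over a regular local ring has a bounded derived fiber. We conclude that
$H_i(Q(R))_\gamma\neq0$ for infinitely many $i$. As $\gamma$ lies over $(x,y)$, this module is a localization of the stalk of
$H_i(Q(R))$ at $(x,y)$. \qed

\section{Flips of arbitrary dimension} \label{s:flips}

We now fix a $D$-flip with $Y$ affine, and a singular point $o\in Y$. Let $\fm\subset A_0$ be its ideal, and let
$F^\pm\subset X^\pm$ be the scheme-theoretic fibers over it. We give two ways to find an equation to which
Corollary~\ref{c:criterion} applies.

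\ssec{The broken orbits over a singular point}

\sssec{}

Both $F^+$ and $F^-$ have positive dimension. Otherwise, by Zariski's main theorem, one of the maps $\pi^\pm$ would be an
isomorphism near $o$.

\begin{lem} \label{l:broken} \hfill

\smallskip

\noindent{\em(i)} For $w\neq0$ we have $A_wA_{-w}\subset\fm$. Hence the ideal $\fm\oplus\bigoplus_{w\neq0}A_w$ defines a
fixed point $z\in Z$.

\smallskip

\noindent{\em(ii)} If $x\in U^+$ and $y\in U^-$ satisfy $\bar x\in F^+$ and $\bar y\in F^-$, then $(x,z,y)$ is a broken orbit.
\end{lem}

\begin{proof}
Suppose that $a\in A_w$, $b\in A_{-w}$, and that $ab$ is invertible at $o$. The effective divisors $\operatorname{div}(a)+wD$ and
$\operatorname{div}(b)-wD$ add up to zero near $o$, so $wD$ is principal there. Then $\CO(wD^+)$ is trivial on $F^+$, which contradicts
ampleness. This proves (i).

The three points in (ii) lie over $o$, so it suffices to check that $x\in Z^+$ and $y\in Z^-$. Choose $a\in A_w$ with $w>0$ and
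$a(x)\neq0$. For $b\in A_{-v}$ with $v>0$ we have $a^vb^w\in\fm$ by (i), and so $b(x)=0$. The argument for $y$ is the same.
\end{proof}

\ssec{Counting equations}

\sssec{}

Choose a presentation $A=P/I$ as in Sect.~\ref{sss:resolution}. The first condition bounds the number of equations of
weight $0$ by the codimension.

\begin{prop} \label{p:count}
If $\CK$ is bounded at all points of $F^+\times F^-$, then
$$\dim_k(I/\fm_zI)_0\leq\dim P-\dim A.$$
\end{prop}

\begin{proof}
Choose a subspace $E\subset I_0$ that maps isomorphically onto $(I/\fm_zI)_0$. For a point $(a,b)\in U^+\times U^-$, consider the
linear map $\delta_{a,b}$ that sends $f\in E$ to the pair of its gradients at $a$ and $b$.

Suppose that $a$ and $b$ lie in the same $\BG_m$-orbit. Since $f$ is invariant, its gradient at $a$ determines its gradient at $b$. The
former belongs to the conormal space of $Z$ at the smooth point $a$. So in this case
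\begin{equation} \label{e:rank}
\operatorname{rank}(\delta_{a,b})\leq\dim P-\dim A.
\end{equation}

This inequality is a closed condition on $(a,b)$, and the map $U^+\times U^-\to X^+\times X^-$ is open. Hence \eqref{e:rank} holds whenever
$(\bar a,\bar b)$ lies in the closure of the graph of $X^+\dashrightarrow X^-$. This closure is proper and surjective over $Y$, so it contains a
point $(\bar x,\bar y)\in F^+\times F^-$. By Corollary~\ref{c:criterion} and Lemma~\ref{l:broken}, the map $\delta_{x,y}$ is injective.
\end{proof}

\ssec{Products of sections} \label{ss:products}

In this subsection we assume that $A$ is generated over $A_0$ by $A_1$ and $A_{-1}$. Equivalently,
$A_{\pm w}=(A_{\pm1})^w$ for all $w>0$.

\sssec{} \label{sss:n}

Set
$$W^\pm:=A_{\pm1}/\fm A_{\pm1},\qquad n^\pm:=\dim_kW^\pm.$$
Since $X^+=\Proj(A_{\geq0})$, and similarly for $X^-$, the fiber $F^\pm$ is a closed subscheme of $\BP^{n^\pm-1}$, and $\CO(1)$ restricts to
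$\CO(\pm D^\pm)$ on it. In particular, $n^\pm\geq2$.

\medskip

A point $\bar x\in F^+$ defines the hyperplane $W^+_{\bar x}\subset W^+$ of sections that vanish at it. Similarly,
$\bar y\in F^-$ defines $W^-_{\bar y}\subset W^-$. By Lemma~\ref{l:broken}(i), multiplication induces a map
$$\mu:W^+\otimes W^-\to\fm/\fm^2.$$

\begin{prop} \label{p:products}
Suppose that $\CK$ is bounded at a point $(\bar x,\bar y)\in F^+\times F^-$. Then $\mu$ is injective on
$W^+_{\bar x}\otimes W^-_{\bar y}$, and
\begin{equation} \label{e:inequality}
(n^+-1)(n^--1)\leq\dim_k(\fm/\fm^2)-\dim Y+\dim F^+.
\end{equation}
\end{prop}

\begin{proof}
Choose $a_1,\dots,a_{n^+}\in A_1$ whose classes form a basis of $W^+$, with $a_i$ vanishing at $\bar x$ for $i\geq2$. Choose
$b_1,\dots,b_{n^-}\in A_{-1}$ in the same way for $\bar y$. After shrinking $Y$, these elements generate the $A_0$-modules $A_{\pm1}$.
So we have a presentation $A=P/I$ with
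$$P=k[\alpha_i,\beta_j,\zeta_l],$$
where $\alpha_i\mapsto a_i$, $\beta_j\mapsto b_j$, and the $\zeta_l$ map to elements of $\fm$ that generate the algebra $A_0$.

Lift $\bar x,\bar y$ to points $x\in U^+$ and $y\in U^-$. By Lemma~\ref{l:broken}, $z$ is the origin, the only non-zero coordinate
of $x$ is $\alpha_1$, and the only non-zero coordinate of $y$ is $\beta_1$.

\medskip

We claim that the linear part of any element of $I$ involves only the $\zeta_l$. Indeed, a non-linear monomial of weight $1$ is the
product of some $\alpha_i$ and a non-constant monomial of weight $0$, so it maps to $\fm A_1$. The $a_i$ are linearly independent modulo
$\fm A_1$, and therefore elements of $I_1$ have no linear part. The same holds for $I_{-1}$, and the claim follows. Consequently,
the quadratic part of any element of $\fm_zI$ lies in the ideal generated by the $\zeta_l$.

\medskip

Now suppose that $\sum_{i,j\geq2}\lambda_{ij}a_ib_j\in\fm^2$ for scalars $\lambda_{ij}$ that are not all zero. Then $I_0$ contains an element
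$$f=\sum_{i,j\geq2}\lambda_{ij}\alpha_i\beta_j-h(\zeta),$$
where $h$ has no constant or linear terms. By the previous paragraph, $f\notin\fm_zI$. On the other hand, $f$ lies in $\fm_x^2$ and in
$\fm_y^2$. By Corollary~\ref{c:criterion}, $\CK$ is unbounded at $(\bar x,\bar y)$, a contradiction. This proves injectivity.

\medskip

To obtain \eqref{e:inequality}, let $J$ be the ideal generated by $\fm$ in the local ring of $X^+$ at $\bar x$. The map
$\fm/\fm^2\to J/\fm_{\bar x}J$ is surjective. Its target has dimension at least $\dim Y-\dim F^+$, by Krull's height theorem. Its kernel
contains $\mu(W^+_{\bar x}\otimes W^-_{\bar y})$, because for $i\geq2$ we have
\[
a_ib_j=(a_i/a_1)\cdot(a_1b_j)\in\fm_{\bar x}J.\qedhere
\]
\end{proof}

\begin{cor} \label{c:square}
The kernel attached to $mD$ is unbounded at every point of $F^+\times F^-$ for all $m\geq2$. If $A_1A_{-1}\subset\fm^2$, this is also
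true for $m=1$.
\end{cor}

\begin{proof}
If $A_1A_{-1}\subset\fm^2$ then $\mu=0$, whereas $W^+_{\bar x}\otimes W^-_{\bar y}\neq0$. This proves the second assertion.
The first one follows from it. Indeed, the algebra attached to $mD$ is generated over $A_0$ by $A_m$ and $A_{-m}$, and
$A_mA_{-m}=(A_1A_{-1})^m\subset\fm^2$.
\end{proof}

\ssec{Proof of Theorem~\ref{t:higher}}

\sssec{Multiples of a divisor}

The $A_0$-algebras $A_{\geq0}$ and $A_{\leq0}$ are finitely generated. So after replacing $D$ by a multiple, the assumption of
Sect.~\ref{ss:products} holds. Point (i) now follows from Corollary~\ref{c:square}.

\sssec{Grassmann flops and stratified Mukai flops}

Let $2\leq r<N$. For the \emph{Grassmann flop}, $Y$ is the variety of endomorphisms $M$ of $k^N$ of rank $\leq r$, and
$$X^+=\{(M,T)\mid\im M\subset T\},\qquad X^-=\{(M,T')\mid T'\subset\ker M\}.$$
Here $T\subset k^N$ has dimension $r$, and $T'\subset k^N$ has codimension $r$. For the \emph{stratified Mukai flop} we assume $2r<N$ and add the
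conditions $M^2=0$, $T\subset\ker M$, $\im M\subset T'$. In both cases take $o$ to be the point $M=0$.

\medskip

The variety $X^+$ is a vector bundle over a Grassmannian $G$. So every admissible $D$ is linearly equivalent to a positive multiple of
the one with $\CO(D^+)=\det T^\vee$. By Corollary~\ref{c:square}, it is enough to check that for this $D$ the assumption of
Sect.~\ref{ss:products} holds and $A_1A_{-1}\subset\fm^2$.

\medskip

We have
$$A_w=\bigoplus_{j\geq0}H^0(G,\Sym^j(\CE)(w)),$$
where $\CE=(T^\vee)^{\oplus N}$ in the first case and $\CE=T^\vee\otimes(k^N/T)$ in the second. Each $\Sym^j(\CE)$ is a direct sum of
globally generated irreducible homogeneous bundles $\CV$. For $w>0$ the multiplication map
$$H^0(G,\CV)\otimes H^0(G,\CO(1))^{\otimes w}\to H^0(G,\CV(w))$$
is non-zero. It is surjective, since its target is an irreducible representation by the Borel--Weil theorem. Hence $A_{\geq0}$ is
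generated over $A_0$ by the Pl\"ucker coordinates of $T$.

\medskip

On the locus where $M$ has rank $r$, it identifies $k^N/T'$ with $T$. So $\CO(-D^-)=\det(k^N/T')$, and by the same argument $A_{\leq0}$ is
generated by the Pl\"ucker coordinates of $T'$. Under this identification, the product of two Pl\"ucker coordinates, one of each kind, is an
$r\times r$ minor of $M$. Thus $A_1A_{-1}\subset\fm^r\subset\fm^2$.

\sssec{Abuaf's flop}

Let $H$ be a symplectic vector space of dimension $4$, and let $\Lambda^2_0H\subset\Lambda^2H$ be the kernel of the symplectic form. Consider
$$Z=\{(v,\sigma)\in H\times\Lambda^2_0H\mid v\wedge\sigma=0,\ \sigma\wedge\sigma=0\},$$
where the coordinates of $v$ have weight $1$ and those of $\sigma$ have weight $-1$. The quotients $U^\pm/\BG_m$ are vector bundles of rank $2$
over $\BP^3$ and over the three-dimensional quadric. They are the two sides of Abuaf's flop \cite{Se}.

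\medskip

The scheme $Z$ is a hyperplane section of the Pl\"ucker cone over the Grassmannian of planes in $k^5$. It is Cohen--Macaulay of dimension $6$ and
smooth outside the origin, so it is normal. The complements of $U^\pm$ have codimension $2$. Hence $\CO(Z)$ is the algebra $A$ attached to the
relatively ample generator $D^+$ of $\operatorname{Pic}(X^+)\simeq\BZ$.

\medskip

Here $\dim P-\dim A=9-6=3$. The condition $v\wedge\sigma=0$ consists of four linearly independent quadrics of weight $0$, and $I$ contains no
linear forms. So $\dim_k(I/\fm_zI)_0=4$, and $\CK$ is unbounded at some point by Proposition~\ref{p:count}. The higher multiples of $D$ are covered
by Corollary~\ref{c:square}. This completes the proof of point (ii). \qed

\section{Flops with one-dimensional fibers} \label{s:curves}

We keep the notation of Sect.~\ref{s:flips}, and write $d:=\dim Y$. We will prove a slightly more general form of
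Theorem~\ref{t:threefolds}.

\ssec{Statement of the result}

\sssec{} \label{sss:assumptions}

Throughout this section we assume the following:

\smallskip

\noindent(1) All fibers of $\pi^\pm$ have dimension $\leq1$.

\smallskip

\noindent(2) $A_0=S/(g)$, where $\Spec(S)$ is a smooth variety of dimension $d+1$, and $g$ has multiplicity $2$ at $o$.

\smallskip

Then $Y$ is Gorenstein and $\omega_{X^\pm}=(\pi^\pm)^*\omega_Y$. The Grauert--Riemenschneider theorem gives $H^1(X^\pm,\CO)=0$.

\sssec{}

For a flop of threefolds these assumptions hold after shrinking $Y$. Indeed, (1) holds because no divisor is contracted. Further, $Y$ is
terminal and $K_Y$ is Cartier. By \cite[Thm.~1.1]{Re}, its singularities are isolated compound Du Val points, and in particular
hypersurface double points. So Theorem~\ref{t:threefolds} is a special case of the next one.

\begin{thm} \label{t:curves}
Under the assumptions of Sect.~\ref{sss:assumptions}, the following conditions are equivalent:

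\smallskip

\noindent{\em(a)} After shrinking $Y$, the functor $\Phi$ restricts to an equivalence
$D^b_{\mathrm{coh}}(X^+)\to D^b_{\mathrm{coh}}(X^-)$.

\smallskip

\noindent{\em(b)} $\CK$ is bounded at some point of $F^+\times F^-$.

\smallskip

\noindent{\em(c)} $F^+\simeq\BP^1$, and $D^+$ has degree $1$ on it.
\end{thm}

\ssec{Generators of the algebra}

\sssec{}

We first check that the results of Sect.~\ref{ss:products} are available. The following lemma is standard, and goes back to
Lipman \cite{Li}.

\begin{lem} \label{l:generation}
The algebra $A$ is generated over $A_0$ by $A_1$ and $A_{-1}$.
\end{lem}

\begin{proof}
Put $\CL:=\CO(D^+)$. We use \cite[Thm.~12.1]{Li}: on a proper scheme over a Noetherian local ring, with fibers of dimension $\leq1$ and
$H^1(\CO)=0$, a line bundle of non-negative degree on every curve in the closed fiber is globally generated. Thus $\CL$ is globally
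generated.

Choose generators of the $A_0$-module $A_1$. They give an exact sequence
$$0\to\CN\to\CO^{\oplus n}\to\CL\to0$$
with $H^1(X^+,\CN)=0$. For $w\geq0$, the sheaf $\CN\otimes\CL^w$ is a quotient of a direct sum of copies of $\CN$. By (1), the functor
$H^1(X^+,-)$ is right exact on coherent sheaves. So $H^1(X^+,\CN\otimes\CL^w)=0$, which gives $A_1A_w=A_{w+1}$. Negative weights are treated in the
same way on $X^-$.
\end{proof}

\ssec{The case of a reduced line}

\sssec{}

Next we show that under condition (c) the flop is a base change of the Atiyah flop. The argument is the usual one with
matrix factorizations \cite{Ei}.

\begin{lem} \label{l:determinantal}
Assume (c). After shrinking $Y$ and $\Spec(S)$, there are elements $m_{ij}\in S$ such that
$$A\simeq S[\alpha_1,\alpha_2,\beta_1,\beta_2]/(\alpha_i\beta_j-m_{ij})_{1\leq i,j\leq2},$$
where $\alpha_i$ and $\beta_j$ have weights $1$ and $-1$. The Koszul complex of these four equations is a resolution of $A$.
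In particular, $n^+=n^-=2$.
\end{lem}

\begin{proof}
Since $\CL$ is globally generated, $H^1(X^+,\CL)=0$. The top direct image commutes with base change, so the fiber of
$R^1\pi^+_*(\CL^{-1})$ at $o$ is $H^1(\BP^1,\CO(-1))=0$. By Grothendieck duality,
$$R\mathcal{H}om_Y(\pi^+_*\CL,\CO_Y)\simeq R\pi^+_*(\CL^{-1}),$$
and near $o$ this complex is a sheaf. As $Y$ is Gorenstein, $A_1$ is a maximal Cohen--Macaulay $A_0$-module at $o$.

\medskip

By the Auslander--Buchsbaum formula, after shrinking, $A_1$ is the cokernel of a square matrix $M$ over $S$ of size $n^+$, whose entries
vanish at $o$. Since $A_1$ has rank one over $A_0$, the divisor of $\det M$ is $Y$, and we may assume that $\det M=g$. The multiplicity of $g$ is $2$,
so $n^+=2$. Let $a_1,a_2$ be the corresponding generators of $A_1$.

\medskip

The module $A_{-1}=\Hom_{A_0}(A_1,A_0)$ consists of the row vectors over $A_0$ that are annihilated by $M$. Lift such a vector to a row vector
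$\rho$ over $S$. Then $\rho M=g\rho'=\rho'\adj(M)M$ for some $\rho'$, and so $\rho=\rho'\adj(M)$. Hence $A_{-1}$ is generated by the two rows $b_1,b_2$ of
$\adj(M)$. If $(m_{ij})$ denotes the transpose of $\adj(M)$, then $a_ib_j=m_{ij}$ in $A_0$, and $\det(m_{ij})=g$.

\medskip

Let $A'$ be the quotient ring in the statement. By Lemma~\ref{l:generation}, the map $A'\to A$ is surjective. We have $g=0$ in $A'$, so
$\Spec(A')$ maps to $Y$. Let $\Sigma\subset Y$ be the locus where all the $m_{ij}$ vanish. Over $Y-\Sigma$, the scheme $\Spec(A')$ is a
$\BG_m$-torsor. For example,
$$A'[m_{11}^{-1}]=A_0[m_{11}^{-1}][\alpha_1^{\pm1}].$$
Over a point of $\Sigma$, its fiber is a union of two planes. The points of $\Sigma$ are singular points of $Y$, so the fibers of $\pi^+$ over them are
curves. Since $\pi^+$ contracts no divisors, $\dim\Sigma\leq d-3$.

\medskip

It follows that $\dim A'=d+1=(d+5)-4$. So $A'$ is a complete intersection. In particular it is Cohen--Macaulay, and the above torsor is dense in its
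spectrum. Therefore $A'$ is a domain. A surjection between finitely generated domains of the same dimension is an isomorphism.
\end{proof}

\ssec{Proof of Theorem~\ref{t:curves}}

\sssec{}

The implication (a)$\Rightarrow$(b) follows from Lemma~\ref{l:skyscraper}.

\sssec{}

Assume (b). By Lemma~\ref{l:generation}, Proposition~\ref{p:products} applies. Inequality \eqref{e:inequality} reads
$$(n^+-1)(n^--1)\leq(d+1)-d+1=2.$$
So $n^+=2$ or $n^-=2$.

\medskip

Suppose that $n^+=2$. By Sect.~\ref{sss:n}, $F^+$ is a closed subscheme of $\BP^1$ of positive dimension, embedded by $\CO(D^+)$. Hence it is
all of $\BP^1$, and (c) holds.

\medskip

Suppose that $n^-=2$. Then, in the same way, (c) holds for the reverse flop with the divisor $-D$. Lemma~\ref{l:determinantal}, applied to that
flop, gives $n^+=2$, and we are in the previous case.

\sssec{}

Finally, assume (c). We use the following result of Chidambaram and Favero \cite[Cor.~1.5]{CF}. Let $A$ be a quotient of a smooth graded
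algebra $T$, and suppose that it has a semi-free resolution over $T$ in which all the adjoined variables have weight $0$. Suppose also that the
weights of the conormal bundles of the attractor and of the repeller in $\Spec(T)$ add up to zero. Then the wall-crossing functor is an
equivalence between the categories of perfect complexes on $U^+/\BG_m$ and $U^-/\BG_m$. (Their functor is $\Phi$ followed by tensoring with a line
bundle.)

\medskip

By Lemma~\ref{l:determinantal}, this applies to $T=S[\alpha_1,\alpha_2,\beta_1,\beta_2]$ and the Koszul resolution; the weights in question are
$1,1,-1,-1$. Since $X^\pm$ are smooth, we obtain (a). \qed

\begin{thebibliography}{BCFMV}

\bibitem[BCFMV]{BCFMV} M.~Ballard, N.~Chidambaram, D.~Favero, P.~McFaddin and R.~Vandermolen,
\emph{Kernels for Grassmann flops}, J. Math. Pures Appl. \textbf{147} (2021); arXiv:1904.12195.

\bibitem[BDF]{BDF} M.~Ballard, C.~Diemer and D.~Favero, \emph{Kernels from compactifications}, arXiv:1710.01418.

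\bibitem[BFK]{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and
derived categories}, J. Reine Angew. Math. \textbf{746} (2019), 235--303.

\bibitem[BO]{BO} A.~Bondal and D.~Orlov, \emph{Semiorthogonal decomposition for algebraic varieties},
arXiv:alg-geom/9506012.

\bibitem[Br]{Br} T.~Bridgeland, \emph{Flops and derived categories}, Invent. Math. \textbf{147} (2002), 613--632.

\bibitem[CKL]{CKL} S.~Cautis, J.~Kamnitzer and A.~Licata, \emph{Derived equivalences for cotangent bundles of
Grassmannians via categorical $\mathfrak{sl}_2$ actions}, J. Reine Angew. Math. \textbf{675} (2013), 53--99.

\bibitem[CF]{CF} N.~Chidambaram and D.~Favero, \emph{Windows for cdgas}, Adv. Math. \textbf{379} (2021); arXiv:2001.05596.

\bibitem[DS]{DS} W.~Donovan and E.~Segal, \emph{Window shifts, flop equivalences and Grassmannian twists},
Compos. Math. \textbf{150} (2014), 942--978.

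\bibitem[Dr]{Dr} V.~Drinfeld, \emph{On algebraic spaces with an action of $\BG_m$}, arXiv:1308.2604.

\bibitem[DG]{DG} V.~Drinfeld and D.~Gaitsgory, \emph{On a theorem of Braden}, Transform. Groups \textbf{19} (2014), 313--358.

\bibitem[Ei]{Ei} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group
representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[FH]{FH} Y.~F\'elix and S.~Halperin, \emph{Rational L.-S. category and its applications},
Trans. Amer. Math. Soc. \textbf{273} (1982), 1--38.

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28}
(2015), 871--912.

\bibitem[Ka]{Ka} Y.~Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. \textbf{61} (2002), 147--171.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in
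Math. \textbf{134}, Cambridge University Press, 1998.

\bibitem[La]{La} H.~Laufer, \emph{On $\mathbb{CP}^1$ as an exceptional set}, in: Recent developments in several complex
variables, Ann. of Math. Stud. \textbf{100} (1981), 261--275.

\bibitem[Li]{Li} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique
factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem[Re]{Re} M.~Reid, \emph{Minimal models of canonical $3$-folds}, in: Algebraic varieties and analytic varieties,
Adv. Stud. Pure Math. \textbf{1} (1983), 131--180.

\bibitem[Se]{Se} E.~Segal, \emph{A new $5$-fold flop and derived equivalence}, Bull. Lond. Math. Soc. \textbf{48} (2016),
533--538.

\bibitem[Th]{Th} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996), 691--723.

\bibitem[Ye]{Ye} W.-K.~Yeung, \emph{Weight truncation for wall-crossings in birational cobordisms}, arXiv:2001.10431.

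\end{thebibliography}

\end{document}
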